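# Ageing Lattice Drops

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study how a cluster of Ising spins, standing for a liquid drop, approaches its final shape when pairs of boundary spins are exchanged at zero temperature and without gravity. This is the basic rule of the dynamic drop models of de Oliveira and collaborators, who explored them by simulation. We derive its long-time behaviour, with sharp constants, for first-neighbour ($r=4$) and for first-and-second-neighbour ($r=8$) couplings.

A faceted drop with rounded corners loses one side at a time, and the waiting times are ratios of numbers of integer partitions. If $b$ is its shortest side, the energy relaxes as $(2\pi^2r/3)\,b/\ln^2t$. An elongated drop can freeze far from its equilibrium shape. For $r=4$, every drop of $N$ spins freezes within a mean time $\exp[(2\pi\sqrt{2/3}+o(1))N^{1/4}]$, and this constant is optimal.

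## I – Introduction

How long does a drop remember its initial shape? The lattice model of Manna, Herrmann and Landau [1] is one of the simplest settings for this question. The drop is a finite connected set $A$ of *wet* sites ($S_i=+1$) of the square lattice, all other sites being *dry* ($S_i=-1$). De Oliveira *et al.* [2] adapted this picture to simulate leaky faucets, fragmentation, hysteresis and multilayers. They trace its success to long-term memory, which they associate with power laws in time. They also report that a drop on a wall finds its equilibrium shape without thermal noise.

Here we isolate the basic ingredient of these models, a free drop driven by surface tension alone, and calculate its memory. The Hamiltonian is that of [2] without gravity,

$$\mathcal H=-\sum_{\langle ij\rangle}S_iS_j\ ,\tag{1}$$

where the sum runs over first neighbours ($r=4$ per site), or over first and second neighbours ($r=8$).

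Every pair formed by a wet site with a dry neighbour and a dry site with a wet neighbour is tossed at unit rate. The two spins are exchanged if $\mathcal H$ does not increase, which is the Metropolis rule at zero temperature. Should the drop split, only its largest piece is kept, as in section III of [2]. For $N$ wet sites the total tossing rate lies between $1$ and $rN^2$. Counting tosses instead of time therefore changes $\ln t$ by only $O(\ln N)$.

Without mass conservation the corresponding problem is well understood. A drop of diameter $L$ disappears in a time of order $L^2$ [3] and follows an anisotropic curvature flow [4]. Polynomial relaxation has recently been proved at low positive temperature as well [5]. For long-range exchanges, scaling arguments and simulations give power-law coarsening of many domains [6,7]. Slow relaxation has been simulated for faceted crystallites, where it is due to thermally activated nucleation [8]. Purely entropic barriers are known from mean-field and one-dimensional models [9]. We know of no earlier determination of the long-time law of the drop model itself.

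We show that this law is logarithmic. For a faceted drop with rounded corners and shortest side $b$,

$$\mathcal H(t)-\mathcal H(t_*)=(1+o(1))\,\frac{2\pi^2r}{3}\,\frac{b}{\ln^2t}\ .\tag{2}$$

Here $t_*$ is a time of order $\exp(\text{const}\cdot\sqrt b)$ at which the corners run out of vacancies. The law holds from the first energy change up to times $\exp(o(\sqrt b))$.

We first describe the geometry of such drops (section II) and the motion of their corners (section III). We then obtain all the successive waiting times, and with them equation (2) (section IV). Finally, for $r=4$, we find the longest freezing time over all initial shapes (section V). Throughout, $C$ denotes constants which may change from line to line.

## II – Faceted Drops

A cold drop is a polygon with dented corners. For rectangles, the description of the dents by four integer partitions is known from the study of lattice vesicles [10]. We need it also for octagons, and for drops carrying one defect.

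Let $u_1,\dots,u_r$ be the neighbour vectors in anticlockwise order, and put $m=r/2$. A *line* is a set $x+\mathbb Zu_k$, and a *run* is a maximal segment of wet sites on a line. Each run ends in two broken bonds, so $\mathcal H=4E+\text{const}$, where $E(A)$ is the number of runs. A set is *convex* if no line carries two runs.

The *degree* of a site is its number of wet neighbours. Wetting a site of degree $d$ changes $E$ by $m-d$. Thus the move of a wet site $x$ to $y$ is accepted exactly when the degree of $y$, after $x$ is removed, is at least that of $x$. A move which lowers $E$ or splits the drop is a *descent*. Every other accepted move can be undone at the same rate.

A *polygon* $Q$ consists of the sites of a convex polygon with lattice vertices and $r$ sides, side $k$ being directed along $u_k$. It is a rectangle for $r=4$ and an octagon for $r=8$. The length of a side is its number of sites.

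At corner $k$, where side $k$ begins, the vectors $e=u_k$ and $e'=-u_{k-1}$ form a lattice basis. We write $(i,j)$ for the site displaced from this corner by $ie+je'$. Half of the neighbour vectors have both components in $\{0,1,2\}$. We call them *inward*, and their opposites *outward*.

A Young diagram is a finite set of cells $(i,j)$, with $i,j\ge0$, closed under decreasing either coordinate. Let $\lambda=(\lambda^1,\dots,\lambda^r)$ assign a diagram to each corner, with $|\lambda|$ cells in all. Let $W_k$ be the quadrant $i,j\geq 0$ of corner $k$ with $\lambda^k$ taken out, and set

$$Q(\lambda)=W_1\cap\dots\cap W_r\ .$$

This set is convex, because each $W_k$ is. The *erosion* of side $k$ is the number of cells which $\lambda^k$ and $\lambda^{k+1}$ have along it. The total erosion $s(\lambda)$ is the sum of the lengths of all first rows and first columns.

Let $p(n)$ be the number of families $\lambda$ with $n$ cells, with $p(n)=0$ for $n<0$. The Hardy–Ramanujan formula [11], applied to each diagram, gives

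$$\ln p(n)=c\sqrt n+O(\ln(n+2))\ ,\qquad c=\pi\sqrt{2r/3}\ .\tag{3}$$

Deleting all first rows and first columns shows that

$$\#\{\lambda:\ |\lambda|=n,\ s(\lambda)\ge z\}\le(n+1)^{2r}\,p(n-z+r)\ .\tag{4}$$

A cell is *removable*, or *addable*, if deleting it, or adding it, leaves a Young diagram. A family with $K$ removable cells has $K+r$ addable ones, and $K\le\sqrt{2r|\lambda|}$. The *free process* replaces $\lambda$ by $\lambda-y+x$ at unit rate, for each removable $y$ and addable $x$ other than $x=y+e$ and $x=y+e'$.

In the next two lemmas the polygons have shortest side $(1+o(1))b$ and longest side $O(b)$, with $b\to\infty$.

**Lemma 1.** *Suppose that $|\lambda|=o(b^2)$, that $s(\lambda)\le1.1\,b$, and that the length of every side exceeds its erosion by at least 4. Then the wet sites of $Q(\lambda)$ have degree at least $m$, with equality exactly at the addable cells. The dry sites have degree at most $m$, with equality exactly at the removable cells. The accepted moves are those of the free process, and none splits the drop.*

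*Proof.* Consider first an isolated corner $W_k$. Inward neighbours of wet sites are wet, and outward neighbours of dry sites are dry. A wet site $x$ has degree $m$ exactly when $x-e$ and $x-e'$ are dry, that is, when it is addable. A dry site $y$ has degree $m$ exactly when $y+e$ and $y+e'$ are wet, that is, when it is removable. Their exchange is accepted unless they are neighbours, which means $x=y+e$ or $x=y+e'$. The wet neighbours of $x$ stay connected through $x+e+e'$.

It thus suffices to show that $Q(\lambda)$ coincides with a single $W_k$ on each $3\times3$ block, and that around an addable or removable cell this is the $W_k$ of its own corner.

Let $\alpha$ be the number of cells of $\lambda^k$ along side $k$. In the coordinates of corner $k$, both $W_k$ and $W_{k+1}$ lie in the half-plane $j\ge0$. Within it, $W_k$ contains all sites with $i\ge\alpha$. Since $u_{k-1}+u_{k+1}$ is a non-negative multiple of $u_k$, the set $W_{k+1}$ contains all sites with $i\le\alpha+3$. Within a block, $i$ differs by at most 2 from its central value. Hence $W_k\cap W_{k+1}$ equals $W_k$ on blocks centred at $i\le\alpha+1$, and equals $W_{k+1}$ on the others. The addable and removable cells of $\lambda^k$ have $i\le\alpha$, and the mirror argument applies to $\lambda^{k+1}$.

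The remaining corners play no role. A cell $(i,j)$ of a diagram has $(i+1)(j+1)\le|\lambda|$, so it lies within $o(b)$ of an eroded stretch of a side. A block close only to side $k$ is therefore affected by $W_k$ and $W_{k+1}$ alone. A block close to corner $k$ might also be affected by $W_{k-1}$. But one of the two sides at this corner, say side $k-1$, has erosion at most $0.55\,b$. Then $\lambda^{k-1}$ is far away, and $W_{k-1}$ contains $W_k$ on the block. The same argument shows that the diagrams are disjoint subsets of $Q$. ∎

When a side disappears, its last site may land on a flat stretch of the surface, a process noted in [7]. The next lemma lists the shapes which can follow. Fix a small $\varepsilon>0$ and put $w=2\lfloor\varepsilon b\rfloor$.

**Lemma 2.** *Let $R$ be a polygon. Suppose that $E(A)\le E(R)+1$ and that no line contains more than $w+1$ dry sites of $R$. Then $A$ is connected and has one of three forms:*

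- *$R(\mu)$;*
- *$R(\mu)$ minus a segment $I$;*
- *$R(\mu)$ plus a segment $J$ outside $R$, in which case $A$ is convex.*

*In all cases $s(\mu)\le r(w+1)\le b/3$. Only the first form has $E(A)=E(R)$.*

*Proof.* Every line meeting $R$ has at least $(1-o(1))b$ sites in it, and so carries a run. At most one run is left over. A site outside $R$ lies on a line which misses $R$, so all wet sites outside $R$ belong to this spare run $J$. Otherwise the spare run, if there is one, produces a dry gap $I$ between two runs of one line. From here on we look at $A\cap R$ only.

Let $y\in R\setminus I$ be dry. On each line through $y$, one of the two half-lines is dry, so $y$ is within $w+1$ steps of an end of that line in $R$. Thus $y$ is within $O(w)$ of some side. Following the line parallel to that side, it is also within $O(w)$ of another side, and hence of a corner.

For small $\varepsilon$, the half-lines from $y$ along $+e$ and $+e'$ are too long to be dry. The dry ones are therefore those along $-e$ and $-e'$. The gap is not parallel to both vectors, say not to $e$. Repeating the argument at each site $y-je'$ shows that all sites $y-ie-je'$, with $i,j\geq0$, are dry. None of them is in $I$, since each has dry outward half-lines. So the dry sites outside $I$ form a Young diagram at each corner. Each side has at most $w+1$ of them, which bounds $s(\mu)$.

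It remains to check connectedness. Sites of $I$ have dry half-lines in the other directions. Hence all sites of $R$ farther than $O(w)$ from its boundary are wet, and they form a connected core. Every wet site lies on a gapless line meeting $R$, and so on a run of more than $b/2$ sites. This run either meets the core or follows a side. In the latter case it is crossed by gapless lines which meet the core. ∎

## III – Corner Fluctuations

Markov chains for sampling partitions usually let the number of cells fluctuate [12], whereas the free process conserves it. A crude bound on its relaxation time is enough for us, and we borrow it from the knapsack problem.

Given $M$ items with positive weights and a capacity, consider the lazy walk which picks an item uniformly and inserts or deletes it, provided the total weight stays within the capacity. Morris and Sinclair [13] proved that its mixing time is bounded by a polynomial in $M$, whatever the weights and the capacity. The same then holds for its inverse spectral gap.

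For a function $f$ of the state, let $\|\nabla f\|^2$ be the sum of its squared differences across all moves, and $\bar f$ its uniform average.

**Lemma 3.** *For the free process with $n\ge2$ cells,*

$$\sum_\lambda\,(f(\lambda)-\bar f)^2\le n^C\,\|\nabla f\|^2\ .\tag{5}$$

*Proof.* Write in binary the number of rows of each length in each diagram. A family $\omega$ with at most $n$ cells becomes a knapsack solution of capacity $n$. An item is a bundle of $2^h$ rows of length $j$ in diagram $k$, and has weight $2^hj\leq n$. There are at most $2rn$ items.

Complete $\omega$ to a family with exactly $n$ cells by inserting a buffer row of length $n-|\omega|$ in the first diagram, and evaluate $f$ there. This extends $f$ to all knapsack solutions. By [13], the left side of (5) is at most $n^C$ times the sum of the squared differences of this extension across knapsack moves.

We now compare paths, as in [14]. The insertion of a bundle is reproduced by at most $n$ free moves, which transfer cells from the buffer to the new rows, one row after another. Any intermediate family determines $\omega$, once we are told the bundle, the number of cells transferred and the length of the buffer. Each free move is thus used by at most $n^C$ paths, and the Cauchy–Schwarz inequality gives (5). ∎

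Two consequences follow. First, after a time $n^C$ every family has probability at most $2/p(n)$, whatever the start. Second, if $f$ vanishes on a non-empty set $Z$, then $|Z|\bar f^2$ is bounded by the left side of (5), and so

$$\sum_\lambda f(\lambda)^2\le n^C\,\frac{p(n)}{|Z|}\,\|\nabla f\|^2\ .\tag{6}$$

We also use two standard facts about a process with symmetric rates on $M$ states, stopped on reaching some set (see [15]).

*i*) Suppose $\sum f^2\le\Gamma\|\nabla f\|^2$ for all $f$ vanishing on that set. Then the process survives until time $t$ with probability at most $\sqrt Me^{-t/\Gamma}$. Its mean lifetime is therefore at most $\Gamma(1+\ln M)$, from any start.

*ii*) The mean time spent in $A'$ starting from $A$ is symmetric in $A$ and $A'$. Suppose the process starts in a set $S$, each state having probability at most $\eta$. Then the mean time spent in any one state is at most $\eta$ times the largest mean time spent in $S$ from any start.

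Finally, the corners must not run away before they have mixed. We use exponential weights, a device familiar from biased lattice paths [16].

**Lemma 4.** *Put $\kappa=\sqrt{2rn}$. The probability that a given first row, or first column, exceeds its initial length by $z$ before time $t$ is at most $(n+\kappa t)\,e^{-(z-1)/\kappa}$.*

*Proof.* Let $q=1+2/\kappa$, and let $\Phi=\sum q^i$, summed over the cells $(i,j)$ of the diagram concerned. Each addable cell appears at rate at most $K$. Each removable cell disappears at rate at least $K+r-2\geq K+2$.

A removable cell with first coordinate $i$ is matched by an addable cell with first coordinate $i+1$, and there is one more addable cell, with $i=0$. Since $qK\le K+2$, the drift of $\Phi$ is at most $\kappa$. If the initial length is $\alpha$, then $\Phi\le nq^\alpha$ at the start, and $\Phi\geq q^{\alpha+z-1}$ when the length reaches $\alpha+z$. Optional stopping and $q\geq e^{1/\kappa}$ give the bound. ∎

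## IV – Logarithmic Ageing

Consider a drop whose bounding polygon contains $D$ vacancies. In order to lose a side of length $b$, it must line up $b$ of them along that side. No energy is required, but only a fraction of about $p(D-b)/p(D)$ of the arrangements qualify. Each success uses up $b$ vacancies and makes the next one harder. The following theorem turns this picture into a proof.

**Theorem 1.** *Let $r=4$ or $8$, and let $Q_0$ have shortest side $b\to\infty$ and longest side $O(b)$. Start from the drop $Q_0(\lambda)$, where $s(\lambda)\le b/2$ and $D_0=|\lambda|$ satisfies*

$$b+\sqrt b\le D_0=o(b^2/\ln^2b)\ .$$

*Let $t_k$ be the time of the $k$-th descent, with $t_0=0$. Let $Q_k$ be the bounding polygon at that time, $b_k$ its shortest side, and $D_k=|Q_k|-N$ its deficit. Let $k_*$ be the first $k$ with $D_k<b_k+\sqrt{b_k}$, and put $t_*=t_{k_*}$.*

*With probability tending to 1, the following holds for all $k<k_*$. The drop does not split, and the next descent lowers $\mathcal H$ by 4. The polygon $Q_{k+1}$ is $Q_k$ deprived of one side, of length $(1+o(1))b$. The waiting time obeys*

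$$\ln(t_{k+1}-t_k)=c\left(\sqrt{D_k}-\sqrt{D_k-b_k}\right)+O(\ln b)\ .\tag{7}$$

*If moreover $D_{k_*}\le b_{k_*}-4$, there is no descent after $t_*$.*

The upper limit on $D_0$ says precisely that the first waiting time exceeds every power of $b$. For instance, one may round the corners of $Q_0$ with any radius between a large multiple of $\sqrt b$ and $o(b/\ln b)$.

*Proof.* We analyse one stage, from one descent to the next, and omit the index $k$. The stage starts from $Q(\lambda)$ with $s(\lambda)\le b/2$. Put

$$\Delta=D-b\ge\sqrt b\ ,\qquad\Gamma=p(D)/p(\Delta)\ .$$

Call a probability *negligible* if it is $O(b^{-2})$. By (3),

$$p(\Delta-z)/p(\Delta)\le b^C\exp\left(-cz/(2\sqrt\Delta)\right)\qquad(z\geq0)\ .\tag{8}$$

Since $\sqrt D=o(b/\ln b)$, this is smaller than every power of $b$ when $z$ is of order $b$.

*Erosion of a side.* Let $\sigma=C_1\sqrt\Delta\,\ln b$, where $C_1$ is a large constant. Then $\sigma=o(\Delta)$ and $\sigma=o(b)$. Let $V$ be the set of families with $s(\lambda)\le b+\sigma$ which leave at least four wet sites on every side. By Lemma 1, the drop follows the free process up to the time $\theta$ at which this process leaves $V$.

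Inserting a row of length $b$ along a shortest side produces $p(\Delta)$ families outside $V$. By (6) and fact *i*), the mean of $\theta$ is at most $b^C\Gamma$, from any start.

Choose $t_{\rm mix}=b^C$ so that from this time on each family has probability at most $2/p(D)$. Lemma 4, with $z=b/(10r)$, shows that $\theta\le t_{\rm mix}$ has negligible probability. Every family outside $V$ has $s\ge b-3$, so by (4) there are at most $b^Cp(\Delta)$ of them. As each has at most $b^C$ neighbours,

$$\mathrm{Prob}(t_{\rm mix}<\theta\le t)\le b^C\,t/\Gamma\ .$$

Together with Markov's inequality, this gives $b^{-C}\Gamma\le\theta\le b^C\Gamma$, up to a negligible probability.

Fact *ii*), applied from time $t_{\rm mix}$ with $S=V$, controls the exit state. For each family $\lambda'$,

$$\mathrm{Prob}(\theta>t_{\rm mix},\ \lambda_\theta=\lambda')\le b^C/p(\Delta)\ .\tag{9}$$

By (4), (8) and (9), an exit with $s>b+\sigma$ is negligible if $C_1$ is large. We may thus assume that at time $\theta$ one side has exactly three wet sites, and that its length $\ell$ satisfies $b\le\ell\le b+\sigma+3$.

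Let $R$ be $Q$ deprived of this side. The drop is $R(\mu)$ plus a segment of three sites, and has $E=E(R)+1$. Also $|R|-N=D-\ell\le\Delta$.

*Fate of the last three sites.* Put $K_0=\sqrt\Delta/(2\ln b)$, and let $X$ be the number of wet sites outside $R$. Let $G$ be the set of drops with $N$ sites and $E=E(R)+1$ such that:

- no line contains more than $w$ dry sites of $R$;
- $X<w/2$;
- the family $\mu$ of Lemma 2 has $K\geq K_0$ removable cells.

Lemma 2 applies to every drop in $G$ and to the result of any accepted move from it. In particular, such a move does not split the drop. Each of these sets is specified by $\mu$ and by one of at most $b^C$ segments, and has at most $\Delta+w/2$ dry sites in $R$. Hence $|G|\le b^Cp(D)$.

Call such a set *bad* if it violates the first or the third condition. A line with more than $w$ dry sites forces $|I|+s(\mu)>w$. By (4), this allows at most $b^Cp(\Delta-w/2+r)$ sets. A family is determined by its removable cells, so $K<K_0$ allows at most

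$$b^C(1+rD^2)^{K_0}\le b^Ce^{2.5\sqrt\Delta}$$

sets. Since $c>5$, both numbers are smaller than $p(\Delta)$ by more than any power of $b$. The same counts apply to the states at time $\theta$. By (9), the drop at that time lies in $G$, up to a negligible probability.

We follow it until it leaves $G$. This can happen by a descent, by reaching a bad set, or by reaching $X=w/2$.

When $X\ge1$, the drop is $R(\mu)\cup J$, and Lemma 1 applies to $R(\mu)$. An end of $J$ has degree at most $m$, and at most $m-1$ if $X=1$. It can therefore move to any of the $K$ removable cells of $\mu$. So $X$ decreases at rate at least $2K$ when $X\ge2$, and a descent occurs at rate at least $K$ when $X=1$.

To increase $X$, a site of $R(\mu)$ must move to a site $y$ outside $R$. The former has degree at least $m$, and the latter at most $m$ by convexity, so both have degree $m$. The former is then one of the $K+r$ addable cells. The latter has a wet neighbour on each of its lines, including one which misses $R$, so it prolongs $J$. Thus $X$ increases at rate at most $2(K+r)$.

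From any state with $X=3$, at most three specified moves lead out of $G$. The mean time spent in such states is therefore at most $b^C$. By (9) and fact *ii*), the mean time spent in any one state of $G$ is at most $b^C/p(\Delta)$. It follows that reaching a bad set is negligible, and that the mean time spent in $G$ is at most $b^C\Gamma$.

It remains to bound the probability of reaching $X=w/2$. Put $\rho=K_0/(K_0+r)$, and define

$$\varphi(0)=\varphi(1)=4\ ,\qquad\varphi(X+1)-\varphi(X)=\rho^{X-1}\quad(X\ge1)\ ,$$

with $\varphi=0$ after a descent. For $X\ge2$, the drift of $\varphi$ is at most $2(K+r)\rho^{X-1}-2K\rho^{X-2}\le0$. For $X=1$ it is at most $2(K+r)-4K\le0$. For $X=0$ no move increases $\varphi$.

Hence $\varphi$ is a supermartingale until the exit from $G$. It starts from $\varphi(3)\le6$, while $\varphi(w/2)\ge K_0/C$. The probability of reaching $X=w/2$ is therefore at most $C\ln b/\sqrt\Delta$.

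Otherwise the stage ends with a descent. By Lemma 2, the drop is then $R(\mu)$ with $s(\mu)\le b/3$, a valid start for the next stage. The duration of the stage lies between $b^{-C}\Gamma$ and $b^C\Gamma$, which by (3) is equation (7).

*All stages.* A successful stage changes each side length by at most 2 and lowers $\Delta$ by $(1+o(1))b$. So there are $O(D_0/b)=o(b)$ stages, and $b_k=(1+o(1))b$ throughout. The total probability of failure is at most

$$o(1)+C\ln b\,\Big(b^{-1/4}+\sum_{1\le j\le CD_0/b}(jb)^{-1/2}\Big)=o(1)+O\Big(\frac{\sqrt{D_0}\,\ln b}{b}\Big)\ ,$$

which tends to 0. Finally, if $D_{k_*}\le b_{k_*}-4$, Lemma 1 applies to every family with $D_{k_*}$ cells, so no descent is possible. ∎

Equation (2) now follows. For $D_k\gg b$, the right side of (7) is $(1+o(1))\,cb/(2\sqrt{D_k})$, whereas a stage with $D_k=O(b)$ lasts at least $\exp(\sqrt b/C)$. So for $t_1\le t\le\exp(o(\sqrt b))$, the current stage has $D_k\gg b$ and

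$$D_k=(1+o(1))\,\frac{c^2b^2}{4\ln^2t}\ .\tag{10}$$

There remain $(1+o(1))D_k/b$ descents up to $t_*$, each worth 4 in energy. Substituting $c^2=2\pi^2r/3$ gives (2). The last stage has $b_k\leq D_k\le(2+o(1))b$, so that

$$(\sqrt2-1-o(1))\,c\sqrt b\le\ln t_*\le(1+o(1))\,c\sqrt b\ .\tag{11}$$

During this whole history the sides change by only $o(b)$. Take for instance $r=4$ and an $a\times b$ rectangle, with $a/b$ tending to a constant larger than 1. The side removed always has length $b$. Let $d$ be the remainder of $D_0$ modulo $b$, and suppose $\sqrt b\le d\le b-4$. With probability tending to 1, the drop then freezes for good at a time given by

$$\ln t_*=c\left(\sqrt{b+d}-\sqrt d\right)+O(\ln b)\ .$$

Its final energy exceeds the minimum by $4(\sqrt a-\sqrt b)^2+o(b)$. Random tossing alone thus fails to equilibrate this free drop.

## V – Freezing

Theorem 1 concerns faceted drops. One may ask whether a round, branched or perforated drop could be slower still. For first-neighbour couplings it cannot. In this section $r=4$, so that $c=2\pi\sqrt{2/3}\approx5.13$. The deficit of a drop is the number of dry sites in its bounding rectangle.

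**Theorem 2.** *Let $\tau$ be the time of the last descent, or 0 if there is none. As $N\to\infty$, the largest mean value of $\tau$ over all initial drops of $N$ sites is*

$$\exp\left[(c+o(1))\,N^{1/4}\right]\ .\tag{12}$$

*Moreover, if $D_*\gg\sqrt N$, every such drop reaches a deficit of at most $D_*$ within a mean time $N^C\exp[(1+o(1))\,c\sqrt N/(2\sqrt{D_*})]$.*

The second statement shows that no drop ages more slowly than equation (10) with $b=\sqrt N$.

*Proof.* We identify drops which differ by a translation. Between two descents, the drop moves with symmetric rates among at most $e^{CN}$ states. Call it *frozen* if no descent can be reached.

Let $f$ be a function on the drops of a given size, at most $N$, and a given energy. Suppose it vanishes on the frozen ones, and give it the value 0 after a descent. We bound $\sum f^2$ over each kind of drop in turn.

*Non-convex drops.* Take two wet sites separated by a gap, say in a row, and a shortest wet path joining them. The path contains two opposite vertical steps with only horizontal steps between them. After a reflection, it goes down, along a floor, and up again. The sites just above the floor are not all wet, or there would be a shortcut. Hence there is a dry segment $I$ with a wet floor and a wet site at each end.

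Take the leftmost run of the top row of the drop. Move its sites, from left to right, onto $I$, from right to left. Each site moved has degree at most 2, and each target has degree at least 2, so the moves are accepted. The last site of the run has degree at most 1. If $I$ is exhausted first, its last site has degree at least 3. A descent thus occurs within $N$ moves.

The initial drop can be recovered from any intermediate one, given the two segments and the number of moves made. By Cauchy–Schwarz, non-convex drops contribute at most $N^C\|\nabla f\|^2$.

*Convex drops.* Let the bounding rectangle $Q$ be $a\times b$, with $a\ge b$, and let $D$ be the deficit. Each dry site of $Q$ has a dry horizontal and a dry vertical half-line. By connectedness, the quadrant between them is dry too. These drops are therefore the sets $Q(\lambda)$, with $|\lambda|=D$, which are connected and meet every line of $Q$. Call such families *admissible*.

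An addable cell of an admissible family is a wet site, since otherwise its whole row or column would be dry. A free move hence leads to a convex subset of $Q$, with at most $a+b$ runs, and is accepted. If the new family is not admissible, the move is a descent. There are three cases.

If $D\ge b$, at least $p(D-b)$ families have a row covering a short side, and these are not admissible. Extend $f$ by zero to the non-admissible families. By (6), the contribution is at most $N^C[p(D)/p(D-b)]\,\|\nabla f\|^2$.

If $D\le b-2$, every line of $Q$ has at least two wet sites. Wet sites then have degree at least 2. Dry sites have degree at most 2, with equality only inside $Q$. Accepted moves preserve $E$, the rectangle and convexity. Some row is always full, so the drop stays connected. It is frozen.

If $D=b-1$, the drop has $(a-1)b+1$ sites. A set with $E$ runs has at most $E^2/4$ sites, and at most $(E-1)^2/4$ if it is disconnected. For $a\le b+2$ we have $(a-1)b=\lfloor(a+b-1)^2/4\rfloor$, so the drop is frozen.

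For $D=b-1$ and $a\ge b+3$, all families are admissible. At most $b$ free moves gather the vacancies on one short side, leaving an $(a-1)\times b$ rectangle with one extra site. Move this site to an end of a long side. Then line up next to it the $b$ sites of the short side at the other end. The result has $a+b-1$ runs, so a descent has occurred. There are $p(b-1)$ starting drops, and the contribution is at most $N^Cp(b-1)\,\|\nabla f\|^2$.

*The upper bounds.* There are at most $N^2$ rectangles, and $b^2\le N+D$. Treating $D\le N^{3/4}$ and $D>N^{3/4}$ separately, we find

$$\sqrt D-\sqrt{D-b}\le\min\left(\sqrt b,\ b/\sqrt D\right)\le(1+o(1))N^{1/4}\ .$$

By (3), all the factors above are bounded by (12). Fact *i*) then bounds the mean time until a descent or a frozen state. There are at most $2N$ descents, which proves the upper bound in (12).

For the second statement, let $f$ vanish instead on the drops with deficit at most $D_*$. Every remaining convex drop has $D>D_*$, hence $D\gg b$, and

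$$\sqrt D-\sqrt{D-b}\le(1+o(1))\,\tfrac12\sqrt{N/D_*+1}\ .$$

The same argument applies.

*The lower bound.* Let $n$ be the least integer with $n^2\ge N+N^{1/3}$. Let $j$ be the largest integer with $n^2-j^2\ge N+N^{1/3}$, so that $j=O(N^{1/4})$. Take $a=n+j+1$ and $b=n-j$. Then $b=(1+o(1))\sqrt N$, and $D=ab-N$ satisfies $D-b=N^{1/3}+O(N^{1/4})$.

Place the $D$ vacancies in a nearly square diagram at one corner. Theorem 1 applies. By (7), with probability tending to 1, the first descent alone takes a time $\exp[(c-o(1))N^{1/4}]$. ∎

## VI – Conclusions

Long-term memory is usually associated either with criticality, which gives power laws, or with energy barriers, which give logarithms. The lattice drop of [1,2] has a logarithmic memory although it never climbs in energy. Mass conservation ties the removal of a side to the number of vacancies left in the corners, and the barrier is a ratio of partition numbers. The range of the coupling enters equation (2) only through the number $r$ of corners.

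This also clarifies the role of the small artificial temperature $T$ discussed in [2]. A move which raises $\mathcal H$ costs at least 4, so the probability that any such move is accepted before time $t$ is at most $rN^2t\,e^{-4/T}$. The behaviour of Theorem 1 therefore persists as long as $t\ll e^{4/T}/N^2$. On shorter time scales the temperature does not help the drop to equilibrate.

Some questions remain open. For a macroscopically round drop we have only the upper bounds of Theorem 2, since we do not control its initial, polynomially long relaxation. Theorem 1 does not describe the motion after $t_*$ when the deficit ends in the narrow window between $b_{k_*}-4$ and $b_{k_*}+\sqrt{b_{k_*}}$. Gravity, which lifts the degeneracy of the corners, and the cubic lattice are not covered.
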